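# THE EXACT MODULUS OF CONTINUITY FOR UNBOUNDED $p$-SUMMABLE FREDHOLM MODULES

Claude

*Autonomous unpublished manuscript*

**Abstract.** *Let $\phi(t)=t(1+t^2)^{-1/2}$ and let $x,y$ be self-adjoint operators with $\|y-x\|=\delta$. We prove that*
$$-\omega(\delta)(1+x^2)^{-1/2}\le\phi(y)-\phi(x)\le\omega(\delta)(1+x^2)^{-1/2},$$
*where $\omega(\delta)<2\delta$ is the best constant for real numbers $x,y$. This gives the optimal form of an estimate of Carey, Phillips and Sukochev, for every $\delta$ and in every non-commutative $L_p$-space, $0<p\le\infty$. We also find the optimal bound for the individual singular values of $\phi(y)-\phi(x)$. Finally, for $0<p<\infty$, we show that a weighted Lipschitz estimate for an arbitrary function holds for operators, up to an explicit constant, as soon as it holds for numbers.*

## 0. Introduction

We study how much the bounded transform of a self-adjoint operator can change under a bounded perturbation. The question comes from Connes' quantised calculus [Co], and we begin with the notation needed to state it.

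Throughout, $\mathcal M$ is a von Neumann algebra with a faithful normal semifinite trace $\tau$. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_p$ for the (quasi-)norm of $L_p=L_p(\mathcal M,\tau)$, and $\mu_t$ for generalised singular values. A *symmetric space* is a quasi-normed space $E$ of $\tau$-measurable operators such that $c\in E$ and $\mu(b)\le\mu(c)$ imply $b\in E$ and $\|b\|_E\le\|c\|_E$. It is *fully symmetric* if the same conclusion follows from $\int_0^t\mu(b)\le\int_0^t\mu(c)$ for all $t>0$. We put
$$\langle t\rangle=(1+t^2)^{1/2},\qquad \phi(t)=t/\langle t\rangle,\qquad \operatorname{sgn}0=1 .$$

**Definition 0.1** (cf. [Co], [S], [CPS]). *Let $\mathcal A$ be a unital Banach $*$-algebra continuously embedded in $\mathcal M$. A self-adjoint $D$ affiliated with $\mathcal M$ defines an **odd unbounded $E$-summable Breuer–Fredholm module** if $\langle D\rangle^{-1}\in E$ and the elements $c$ which preserve $\operatorname{dom}D$ and have $[D,c]$ bounded are dense in $\mathcal A$. A self-adjoint unitary $F_0\in\mathcal M$ defines an **odd bounded** such module if the elements $c$ with $[F_0,c]\in E$ are dense in $\mathcal A$. For $E=L_p$ one says $p$-summable.*

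The passage from unbounded to bounded modules rests on perturbation estimates. Unless stated otherwise, $x$ is self-adjoint and affiliated with $\mathcal M$, and
$$y=x+a,\qquad a=a^*\in\mathcal M,\qquad \delta=\|a\|>0,\qquad z=\langle x\rangle^{-1}.$$
Our starting point is the main theorem of Carey, Phillips and Sukochev.

**Proposition 0.2** ([CPS], Theorem 0.3). *Let $1<p<\infty$. There is a constant $c_p$ with the following properties.*

*(i) If $z\in L_p$, then $\|\phi(y)-\phi(x)\|_p$ and $\|(|y|-|x|)z\|_p$ are at most $c_p\max\{\delta^{1/2},\delta\}\|z\|_p$.*

*(ii) If $x$ is $\tau$-measurable, and $0\le b\in L_p\cap\mathcal M$ has full support and commutes with $x$, then $\|(|y|-|x|)b\|_p\le c_p\delta\|b\|_p$.*

Both parts have since been strengthened. Potapov and Sukochev [PS1] proved a Lipschitz estimate for $\phi$ in every fully symmetric Banach space containing $z$, with an undetermined constant. Their factorisation, with Hölder's inequality, also yields some constant for $p<1$. Their theorem [PS2] that Lipschitz functions are operator Lipschitz in $L_p$ extends (ii) to all Lipschitz functions when $1<p<\infty$. The order of growth of the constant in that theorem was found in [CMPS], and its weak type endpoint in [CPSZ].

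These results leave two questions.

*I. What is the exact bound for $\phi(y)-\phi(x)$ in terms of $\delta$ and $z$?*

*II. For which functions, weights and exponents do estimates like those of Proposition 0.2 hold?*

In question I no bound can be smaller than the one for real numbers, namely
$$\omega(\delta)=\max_{t\in\mathbb R}\ \langle t\rangle\big(\phi(t+\delta)-\phi(t)\big).$$
We shall see that
$$\delta<\omega(\delta)<2\delta,\qquad \omega(\delta)\le\delta+\delta^3/16,\qquad \lim_{\delta\to\infty}\omega(\delta)/\delta=2. \tag{0.1}$$
Our main result is that the bound for numbers holds for operators, and that it holds in the operator order.

**Theorem 0.3.** *(i) Without any summability assumption,*
$$-\omega(\delta)\,z\ \le\ \phi(y)-\phi(x)\ \le\ \omega(\delta)\,z. \tag{0.2}$$
*If $0<p\le\infty$ and $z\in L_p$, then*
$$\|\phi(y)-\phi(x)\|_p\le\omega(\delta)\|z\|_p, \tag{0.3}$$
*and the same holds in every fully symmetric space containing $z$. For every $\delta$ and $p$, equality occurs in (0.3) with $\mathcal M=\mathbb C$.*

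*(ii) For all $t>0$,*
$$\mu_t\big(\phi(y)-\phi(x)\big)\le2\delta\,\mu_t(z). \tag{0.4}$$
*Thus $\|\phi(y)-\phi(x)\|_E\le2\delta\|z\|_E$ in every symmetric space containing $z$. There is no $\delta$ for which the factor $2\delta$ in (0.4) can be lowered.*

In particular, the best constant for $\phi$ in Proposition 0.2(i) is $2$ for every $p$. The closest precedent for (0.2) is the commutator inequality $\pm i[\operatorname{sgn}D,c]\le\|[D,c]\|\,|D|^{-1}$ of Schrohe, Walze and Warzecha [SWW], valid for invertible $D$ and self-adjoint $c$. That inequality is infinitesimal. To treat a finite perturbation without loss, we move $y$ to $x$ while deforming the function through a family of mutually tangent curves.

The second theorem answers question II. Let $F:\mathbb R\to\mathbb C$, and let $w:\mathbb R\to(0,\infty)$ be a bounded Borel function with
$$|F(s)-F(t)|\le w(t)\,|s-t|,\qquad s,t\in\mathbb R. \tag{0.5}$$
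If $b\in\mathcal M$ commutes with $x$, then $(F(y)-F(x))b$ is defined on $\operatorname{dom}x$. We use the same symbol for its closure.

**Theorem 0.4.** *(i) Let $0<p<\infty$, let $b\in\mathcal M$ commute with $x$, and suppose $w(x)b\in L_p$. Then $(F(y)-F(x))b\in L_p$ and*
$$\|(F(y)-F(x))b\|_p\le C_p\,\delta\,\|w(x)b\|_p,\qquad C_p=\begin{cases}1,&0<p\le2,\\ 3(p-1),&2<p<\infty.\end{cases} \tag{0.6}$$

*(ii) Let $Z_p$ be the least constant such that $\|(|y|-|x|)z\|_p\le Z_p\,\delta\,\|z\|_p$ for all $\mathcal M,x,y$. Then $Z_p=1$ for $0<p\le2$, $Z_\infty=\infty$, and*
$$\lim_{p\to\infty}\frac{Z_p}{p}=\frac{2}{\pi\mathrm e}.$$

The case $\mathcal M=\mathbb C$ shows that (0.5) is necessary for (0.6), up to the constant. Part (ii) shows that the range of $p$ and the order of growth of $C_p$ are optimal. We do not determine the exact value of $Z_p$ for $2<p<\infty$.

For $w=1$, $\mathcal M=\mathcal B(\mathcal H)$ and $1\le p\le2$, (0.6) is due to Farforovskaya and Sukochev ([S], Proposition 6.5). For $w=1$ and $p>1$ it follows, with another constant, from [PS2]. Related estimates for divided differences with power weights appear in [PST] and [HS]. Our proof for $p>2$ does not use [PS2]. It adapts the obstacle decomposition which Ouyang, Spector and Stockdale [OSS] used for the Riesz transforms.

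For Fredholm modules we obtain the following pointwise estimates. The final assertion is known for fully symmetric Banach spaces ([SWW], [PS1]).

**Corollary 0.5.** *Let $D$ be self-adjoint and affiliated with $\mathcal M$, and let $c\in\mathcal M$ preserve $\operatorname{dom}D$ and have $[D,c]$ bounded. Then, for $t>0$,*
$$\mu_t([\phi(D),c])\le2\|[D,c]\|\,\mu_t(\langle D\rangle^{-1}),$$
$$\mu_t([\operatorname{sgn}D,c])\le2\big(\|c\|^2+\|[D,c]\|^2\big)^{1/2}\mu_t(\langle D\rangle^{-1}).$$
*Hence, for every symmetric space $E$, if $D$ defines an odd unbounded $E$-summable module then $\operatorname{sgn}D$ defines an odd bounded one.*

Section 1 collects the standard facts that we use. Section 2 proves Theorem 0.3 and Theorem 0.4(i), and Section 3 gives the applications. Theorem 0.4(ii) is proved in the Appendix.

## 1. Preliminaries

We write $E^x$ for the spectral measure of $x$ and $(\cdot,\cdot)$ for inner products. If $f$ is bounded and continuous, and $a_n=a_n^*\to0$ in norm, then $f(x+a_n)\to f(x)$ strongly ([RS], Theorems VIII.20 and VIII.25).

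The following facts on $\tau$-measurable operators are in [FK] and [Te]. One has
$$\mu_t(b)=\inf\{\|be\|:\ e\in\mathcal M\text{ a projection},\ \tau(1-e)\le t\},\qquad \|b\|_p^p=\int_0^\infty\mu_t(b)^p\,dt,$$
$$\mu_{s+t}(b+c)\le\mu_s(b)+\mu_t(c),\qquad \int_0^t\mu_s(bc)\,ds\le\int_0^t\mu_s(b)\mu_s(c)\,ds. \tag{1.1}$$
Hölder's inequality holds for all positive exponents. The Fatou property says that $\|\cdot\|_p$ is lower semicontinuous for convergence in measure. A measurable operator has no proper closed affiliated extension.

We let $\operatorname{rk}b$ be the trace of the support of $|b|$. This rank is subadditive and does not increase under multiplication on either side. Also $\mu_t(b)=0$ for $t\ge\operatorname{rk}b$.

For $b\in\mathcal M$ we shall repeatedly use the implication
$$\|bE^{|x|}[r,\infty)\|\le C\langle r\rangle^{-1}\ \text{ for all }r\ge0\quad\Longrightarrow\quad\mu_t(b)\le C\mu_t(z)\ \text{ for all }t>0. \tag{1.2}$$
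To see this, take $e=E^z[0,\mu_t(z)]$, so that $\tau(1-e)\le t$. If $\mu_t(z)=0$ then $e=0$. Otherwise $e=E^{|x|}[r,\infty)$ with $\langle r\rangle^{-1}=\mu_t(z)$.

Only the $L_2$-theory of double operator integrals is needed (see [PWS]). Let $x,y$ be any self-adjoint operators affiliated with $\mathcal M$. Left multiplication by $E^y$ and right multiplication by $E^x$ are commuting spectral measures on $L_2$. Let $T_m=T_m^{y,x}$ be the integral of a bounded Borel function $m(s,t)$ against their product. Then $m\mapsto T_m$ is a $*$-homomorphism, $\|T_m\|\le\sup|m|$, and
$$T_{f(s)g(t)}(b)=f(y)\,b\,g(x).$$
Bounded pointwise convergence of symbols gives strong convergence. If $c\in\mathcal M$ commutes with $x$, then $T_m(bc)=T_m(b)c$.

We also use Stampacchia's theorem ([B], Theorem 5.6) in the following form. Let $\mathcal C$ be a non-empty closed convex subset of a Hilbert space. Let $J$ be a bounded operator with $\operatorname{Re}(J\xi,\xi)\ge c\|\xi\|^2$ for some $c>0$. Then for each vector $V$ there is $K\in\mathcal C$ with
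$$\operatorname{Re}\big(J(V-K),K'-K\big)\le0\qquad\text{for all }K'\in\mathcal C. \tag{1.3}$$

**Lemma 1.1.** *The maximum defining $\omega(\delta)$ is attained at some $t_0$ for which $s_0=t_0+\delta$ lies in $(0,\delta/2)$. The relations (0.1) hold.*

**Proof.** With $s=t+\delta$,
$$\langle t\rangle(\phi(s)-\phi(t))=\delta+\phi(s)\big(\langle s-\delta\rangle-\langle s\rangle\big)=\delta+\frac{\phi(s)\,\delta(\delta-2s)}{\langle s-\delta\rangle+\langle s\rangle}.$$
The last summand is positive exactly when $0<s<\delta/2$. There it is less than $\delta$, and at most $s\delta(\delta-2s)/2\le\delta^3/16$. For $s=\sqrt\delta$ it is asymptotic to $\delta$ as $\delta\to\infty$. $\square$

## 2. Order, Lipschitz and commutator estimates

We first establish three propositions. In them $x$ and $y$ are subject only to the stated hypotheses.

For real parameters $\kappa,\beta,\rho$ with $|\beta|<\rho$, put
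$$Q(t)=(t^2+2\beta t+\rho^2)^{1/2},\qquad G(t)=\frac{t+\kappa}{Q(t)}, \tag{2.1}$$
and
$$R(t)=1/Q(t),\qquad S(t)=t/Q(t),\qquad d=\rho^2-2\kappa\beta .$$
The function $Q$ is bounded away from zero, and $G,R,S$ are bounded. Multiplying out gives
$$(G(s)-G(t))(Q(s)+Q(t))=(s-t)\Big(1+\frac{d-\kappa(s+t)-st}{Q(s)Q(t)}\Big). \tag{2.2}$$
For $\kappa=\beta=0$ this identity occurs in the proof of [PS1], Theorem 11. We read it as a Sylvester equation and solve that equation by the classical semigroup formula.

**Proposition 2.1.** *Let $x,y$ be self-adjoint and $a,c$ bounded. Suppose that $c(\operatorname{dom}x)\subset\operatorname{dom}y$ and $yc-cx=a$ on $\operatorname{dom}x$. Then, as a weak integral,*
$$G(y)c-cG(x)=\int_0^\infty \mathrm e^{-rQ(y)}\,W\,\mathrm e^{-rQ(x)}\,dr, \tag{2.3}$$
*where*
$$W=a+d\,R(y)aR(x)-\kappa\big(S(y)aR(x)+R(y)aS(x)\big)-S(y)aS(x).$$
*Moreover,*
$$\|(\phi(y)c-c\phi(x))E^{|x|}[r,\infty)\|\le2\|a\|/\langle r\rangle,\qquad r\ge0, \tag{2.4}$$
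$$\|(\operatorname{sgn}(y)c-c\operatorname{sgn}(x))E^{|x|}[r,\infty)\|\le2\|a\|/r,\qquad r>0. \tag{2.5}$$

**Proof.** Let $\xi$ and $\eta$ have bounded spectral support for $x$ and $y$ respectively. The rule
$$f(s)g(t)\mapsto(c\,g(x)\xi,\bar f(y)\eta)$$
defines a linear functional on finite sums of products of continuous functions. It sends $(s-t)f(s)g(t)$ to $(a\,g(x)\xi,\bar f(y)\eta)$. Applying it to (2.2), with $X=G(y)c-cG(x)$, gives
$$(X\xi,Q(y)\eta)+(XQ(x)\xi,\eta)=(W\xi,\eta).$$
Replace $\xi,\eta$ by $\mathrm e^{-rQ(x)}\xi$ and $\mathrm e^{-rQ(y)}\eta$. The left side becomes $-\frac d{dr}(X\mathrm e^{-rQ(x)}\xi,\mathrm e^{-rQ(y)}\eta)$. Integration in $r$ and density give (2.3).

For $G=\phi$ we have $W=a+R(y)aR(x)-S(y)aS(x)$ and $R^2+S^2=1$. Hence $\|W\|\le2\|a\|$ by the Cauchy–Schwarz inequality. Since $Q(x)\ge\langle r\rangle$ on the range of $E^{|x|}[r,\infty)$, (2.4) follows from (2.3).

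Finally, apply (2.4) to $kx+\sqrt k$, $ky+\sqrt k$ and $ka$, with $kr-\sqrt k$ in place of $r$. The resulting spectral projection dominates $E^{|x|}[r,\infty)$. As $k\to\infty$, $\phi(kt+\sqrt k)\to\operatorname{sgn}t$ boundedly, and we obtain (2.5). $\square$

The next proposition is a one-sided bound whose error term vanishes to second order at the origin.

**Proposition 2.2.** *Let $x$ be self-adjoint and let $0\le P\le2\delta$. Then $h\mapsto G(x+hP)$ has a derivative $dG(x)[P]$ at $h=0$ in the weak operator topology. If $d>0$, then*
$$dG(x)[P]\ \ge\ -\delta\Big(1+\frac{\kappa^2}{d}\Big)\,x^2Q(x)^{-3}. \tag{2.6}$$

**Proof.** Use (2.3) with $c=1$ and $a=hP$, and divide by $h$. Strong continuity of the functional calculus and dominated convergence give
$$dG(x)[P]=\int_0^\infty \mathrm e^{-rQ}W_0\,\mathrm e^{-rQ}\,dr,\qquad W_0=P+d\,RPR-\kappa(SPR+RPS)-SPS,$$
where $Q,R,S$ are evaluated at $x$. If $d>0$, put $U=R-(\kappa/d)S$. Then
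$$W_0=P+d\,UPU-(1+\kappa^2/d)\,SPS\ \ge\ -2\delta(1+\kappa^2/d)\,S^2 .$$
Since $\int_0^\infty \mathrm e^{-2rQ}S^2\,dr=\frac12x^2Q^{-3}$, this proves (2.6). $\square$

For $F,w$ as in (0.5), define
$$m(s,t)=\frac{F(s)-F(t)}{(s-t)\,w(t)}\quad(s\ne t),\qquad m(t,t)=0. \tag{2.7}$$
Then $|m|\le1$. As in [OSS], we shall split the input of $T_m$ into a bounded part and the derivative of something with small support. Here the derivative is a commutator, and the size of the support is the rank.

**Proposition 2.3.** *Let $x,y\in\mathcal M$ be self-adjoint, with finite and disjoint spectra. For $2<p<\infty$, the norm of $T_m^{y,x}$ on $L_p$ is at most $3(p-1)$.*

**Proof.** The map $T=T_m$ is a finite sum of two-sided multiplications, so it acts on every $L_p$. Its adjoint is $T_{\bar m}$, and $\bar F$ also satisfies (0.5). Put $q=p/(p-1)$. By duality it suffices to show that
$$\|TV\|_q^q\le\frac3{q-1}\|V\|_q^q=3(p-1)\|V\|_q^q,\qquad V\in L_q\cap L_2. \tag{2.8}$$

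The operator $\Lambda b=i(yb-bx)$ on $L_2$ is bounded, skew-adjoint and invertible. Fix $\lambda,\varepsilon>0$. We apply (1.3) to
$$\mathcal C=\{K\in L_2\cap\mathcal M:\ \|K\|\le\lambda\},\qquad J=(\varepsilon+\Lambda)^{-1}.$$
This is allowed because $J$ is invertible and $\operatorname{Re}(J\xi,\xi)=\varepsilon\|J\xi\|_2^2$. We obtain $K\in\mathcal C$ and $u\in L_2$ with
$$V=K+\varepsilon u+\Lambda u,\qquad \operatorname{Re}(u,K')\le\operatorname{Re}(u,K)\quad\text{for all }K'\in\mathcal C. \tag{2.9}$$

*The size of $K$.* Taking $K'=0$ gives $\operatorname{Re}(u,K)\ge0$. Taking $K'=\mathrm e^{iry}K\mathrm e^{-irx}$ and differentiating at $r=0$ gives $\operatorname{Re}(u,\Lambda K)=0$. Hence $\operatorname{Re}(V-K,K)\ge0$, that is,
$$\|K\|_2^2+\|V-K\|_2^2\le\|V\|_2^2 .$$
Since $\mu_t(V-K)\ge(\mu_t(V)-\lambda)_+$, we get
$$\|K\|_2^2\le\int_0^\infty\psi_\lambda(\mu_t(V))\,dt,\qquad \psi_\lambda(r)=r^2-(r-\lambda)_+^2. \tag{2.10}$$
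Also $\|\Lambda u\|_2\le\|V-K\|_2\le\|V\|_2$, so $\|u\|_2$ is bounded independently of $\varepsilon$.

*The rank of $u$.* Let $u=v|u|$ be the polar decomposition. Taking $K'=\lambda vE^{|u|}(1/n,\infty)$ and letting $n\to\infty$ gives $\lambda\tau(|u|)\le\operatorname{Re}(u,K)<\infty$. Therefore
$$\|(K-\lambda v)|u|^{1/2}\|_2^2\le2\lambda^2\tau(|u|)-2\lambda\operatorname{Re}(u,K)\le0 .$$
Thus $Kv^*v=\lambda v$, and so $\lambda^2\operatorname{rk}u\le\|K\|_2^2$.

*Conclusion.* By (2.7) and (2.9),
$$TV=T(K+\varepsilon u)+i\big(F(y)u-uF(x)\big)w(x)^{-1}.$$
The last term has rank at most $N=2\operatorname{rk}u$. Hence $\mu_{t+N}(TV)\le\mu_t(T(K+\varepsilon u))$. Since $T$ is a contraction on $L_2$,
$$\int_0^\infty\min\{\mu_t(TV),\lambda\}^2\,dt\le\lambda^2N+\|K+\varepsilon u\|_2^2\le2\|K\|_2^2+\|K+\varepsilon u\|_2^2 .$$
Using (2.10) and letting $\varepsilon\to0$, we find
$$\int_0^\infty\min\{\mu_t(TV),\lambda\}^2\,dt\le3\int_0^\infty\psi_\lambda(\mu_t(V))\,dt .$$
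Multiply by $\lambda^{q-3}$ and integrate over $\lambda>0$. The identities
$$\int_0^\infty\lambda^{q-3}\min\{r,\lambda\}^2\,d\lambda=\frac{2r^q}{q(2-q)},\qquad \int_0^\infty\lambda^{q-3}\psi_\lambda(r)\,d\lambda=\frac{2r^q}{q(q-1)(2-q)}$$
then give (2.8). $\square$

We now return to the standing notation $y=x+a$, $\delta=\|a\|$.

**Proof of Theorem 0.3(i).** Write $\omega=\omega(\delta)$, and take $t_0,s_0$ from Lemma 1.1. Put $\rho_0=\langle s_0\rangle$ and $\rho_1=\langle t_0\rangle$. Since $0<s_0<\delta/2$, we have $\rho_0<\rho_1$.

*Step 1: a family of tangent curves.* Consider
$$g_0(t)=\phi(t+s_0),\qquad g_1(t)=\phi(t+t_0)+\frac{\omega}{\langle t+t_0\rangle}.$$
Both have the form (2.1). Their parameters $(\kappa,\beta,\rho)$ are $(s_0,s_0,\rho_0)$ and $(t_0+\omega,t_0,\rho_1)$.

By the definition of $\omega$ we have $g_0\le g_1$, with equality at $0$. So the two functions have the same value and the same derivative at $0$, namely
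$$\gamma=\phi(s_0)\in(0,1),\qquad \sigma=\phi'(s_0)=\rho_0^{-3}.$$
A function of the form (2.1) has $G(0)=\kappa/\rho$ and $G'(0)=1/\rho-\kappa\beta/\rho^3$. It therefore has value $\gamma$ and derivative $\sigma$ at $0$ exactly when
$$\kappa=\gamma\rho,\qquad \beta=\beta(\rho):=\frac{\rho-\sigma\rho^2}{\gamma}. \tag{2.11}$$
In particular $\beta(\rho_0)=s_0$ and $\beta(\rho_1)=t_0$.

The function $\beta(\rho)/\rho$ is affine and lies in $(-1,1)$ at $\rho_0$ and $\rho_1$. Hence $|\beta(\rho)|<\rho$ on $[\rho_0,\rho_1]$. On this interval let $G_\rho,Q_\rho$ be the functions (2.1) with the parameters (2.11). Then $G_{\rho_0}=g_0$ and $G_{\rho_1}=g_1$.

Write $\beta'=\beta'(\rho)=(1-2\sigma\rho)/\gamma$. Using $2\gamma\beta=\rho+\gamma\rho\beta'$, we compute
$$\partial_\rho G_\rho(t)=\frac{\gamma Q_\rho(t)^2-(t+\gamma\rho)(\beta't+\rho)}{Q_\rho(t)^3}=(\gamma-\beta')\,\frac{t^2}{Q_\rho(t)^3}. \tag{2.12}$$
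Since $\sigma\rho\ge\sigma\rho_0=1-\gamma^2$, we have
$$\gamma(\gamma-\beta')=2\sigma\rho-(1-\gamma^2)>0. \tag{2.13}$$
The constant $d$ belonging to $G_\rho$ is $\rho^2-2\gamma\rho\beta=-\gamma\rho^2\beta'$. So wherever $\beta'<0$,
$$d>0\qquad\text{and}\qquad 1+\frac{\kappa^2}d=\frac{\gamma-\beta'}{-\beta'}. \tag{2.14}$$

*Step 2: moving the operator.* Put
$$L=\int_{\rho_0}^{\rho_1}\max\{-\beta'(r),0\}\,dr,\qquad \theta(\rho)=\frac1L\int_{\rho_0}^{\rho}\max\{-\beta'(r),0\}\,dr .$$
The essential point is that
$$L\ge\beta(\rho_0)-\beta(\rho_1)=s_0-t_0=\delta. \tag{2.15}$$
The function $\theta$ is $C^1$ and non-decreasing, with $\theta(\rho_0)=0$ and $\theta(\rho_1)=1$. Let
$$P=\delta-a,\qquad u_\rho=y-s_0+\theta(\rho)P .$$
Then $0\le P\le2\delta$, $u_{\rho_0}=y-s_0$ and $u_{\rho_1}=x-t_0$. Thus $\Phi(\rho)=G_\rho(u_\rho)$ satisfies
$$\Phi(\rho_0)=\phi(y),\qquad \Phi(\rho_1)=\phi(x)+\omega z .$$

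We show that $\Phi$ is non-decreasing. Write
$$\Phi(\rho+h)-\Phi(\rho)=(G_{\rho+h}-G_\rho)(u_{\rho+h})+\big(G_\rho(u_{\rho+h})-G_\rho(u_\rho)\big).$$
The function (2.12) is uniformly continuous on $[\rho_0,\rho_1]\times\mathbb R$. Hence $(G_{\rho+h}-G_\rho)/h\to\partial_\rho G_\rho$ uniformly on $\mathbb R$. With strong continuity and Proposition 2.2, this shows that $\Phi$ is weakly differentiable and that
$$\Phi'(\rho)=(\gamma-\beta')\,u_\rho^2Q_\rho(u_\rho)^{-3}+\theta'(\rho)\,dG_\rho(u_\rho)[P].$$
If $\beta'\ge0$, then $\theta'(\rho)=0$, and $\Phi'(\rho)\ge0$ by (2.13). If $\beta'<0$, then $\theta'(\rho)=-\beta'/L$, and (2.6) and (2.13)–(2.15) give
$$\Phi'(\rho)\ \ge\ \Big(1-\frac\delta L\Big)(\gamma-\beta')\,u_\rho^2Q_\rho(u_\rho)^{-3}\ \ge\ 0 .$$
Therefore $\phi(y)\le\phi(x)+\omega z$. Applying this to $-x,-y$ gives the other half of (0.2).

*Step 3: norms.* Let $X=\phi(y)-\phi(x)$. By (0.2), the operators $(z+\varepsilon)^{-1/2}X(z+\varepsilon)^{-1/2}$ have norm at most $\omega$. A weak cluster point as $\varepsilon\to0$ is an element $c\in\mathcal M$ with
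$$X=z^{1/2}c\,z^{1/2},\qquad\|c\|\le\omega .$$
Hölder's inequality gives $\|X\|_p\le\omega\|z^{1/2}\|_{2p}^2=\omega\|z\|_p$. Likewise (1.1) gives $\int_0^t\mu(X)\le\omega\int_0^t\mu(z)$, which covers fully symmetric spaces. Equality holds in (0.3) for $\mathcal M=\mathbb C$, $x=t_0$, $y=s_0$. $\square$

**Proof of Theorem 0.3(ii).** Inequality (0.4) follows from (2.4), with $c=1$, and (1.2).

For optimality, fix $\delta$ and take, in $M_2(\mathbb C)$ with the usual trace,
$$x=\begin{pmatrix}n^2&0\\0&-n\end{pmatrix},\qquad a=\begin{pmatrix}0&\delta\\ \delta&0\end{pmatrix}.$$
The eigenvalues of $y$ differ from those of $x$ by $O(n^{-2})$, and $\phi'=O(n^{-3})$ near them. The eigenvectors are rotated through the angle $\alpha$ with $\tan2\alpha=2\delta/(n^2+n)$. Since $\phi(n^2)-\phi(-n)\to2$, it follows that
$$n^2(\phi(y)-\phi(x))\to2a .$$
Both singular values of $2a$ equal $2\delta$, while the smaller singular value of $n^2z$ tends to $1$. So the factor $2\delta$ cannot be lowered. $\square$

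**Proof of Theorem 0.4(i).** Put $h=w(x)b$, and let $m$ be given by (2.7).

*Step 1: finite rank.* Suppose first that $\operatorname{rk}b<\infty$ and that $b=bE^x[-n,n]$ for some $n$. Then $b\in L_2$ and $(F(y)-F(x))b\in\mathcal M$. For $k\ge n$, let $f_k=E^y[-k,k]$, and let $\chi_k$ be the indicator function of $[-k,k]^2$. Since $b$ commutes with $x$,
$$f_k\,ah=T_{(s-t)w(t)\chi_k}(b).$$
Apply $T_m$ to this identity, and also $T_{1_\Delta}$, where $\Delta$ is the diagonal. Letting $k\to\infty$ gives
$$(F(y)-F(x))b=T_m(ah),\qquad T_{1_\Delta}(ah)=0. \tag{2.16}$$
This proves (0.6) for $p=2$.

Let $p<2$. Both factors of the polar decomposition $h=v|h|$ commute with $x$, so
$$T_m(ah)=T_m(av|h|^{p/2})\,|h|^{1-p/2}.$$
Hölder's inequality with $1/r=1/p-1/2$ gives
$$\|T_m(ah)\|_p\le\delta\,\big\||h|^{p/2}\big\|_2\,\big\||h|^{1-p/2}\big\|_r=\delta\|h\|_p .$$

Let $p>2$. Choose Borel maps $\alpha_k,\beta_k:\mathbb R\to\mathbb R$, with finite and disjoint ranges, such that
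$$\alpha_k(s)\to s,\qquad\beta_k(t)\to t,\qquad w(\beta_k(t))\to w(t)\qquad\text{for all }s,t .$$
To construct $\beta_k$, split $[-k,k]$ into finitely many Borel sets on which $t$ and $w(t)$ vary by at most $1/k$. Send each set to one of its points, and the rest of $\mathbb R$ to $0$. Then choose $\alpha_k$ to avoid the range of $\beta_k$.

Put $y_k=\alpha_k(y)$ and $x_k=\beta_k(x)$. Off the diagonal, $m(\alpha_k(s),\beta_k(t))\to m(s,t)$ boundedly. By (2.16),
$$T_m^{y_k,x_k}(ah)\to(F(y)-F(x))b\quad\text{in }L_2. \tag{2.17}$$
Proposition 2.3 and the Fatou property now give (0.6).

*Step 2: the general case.* The projections
$$e_n=E^x[-n,n]\;E^{|h|}\big(\{0\}\cup[1/n,\infty)\big)$$
commute with $x$ and $|h|$, and increase to $1$. Since $w(x)$ is injective, $\operatorname{rk}(be_n)=\operatorname{rk}(he_n)<\infty$. So Step 1 applies to $be_n$ and to $b(e_n-e_k)$. It shows that $X_n=(F(y)-F(x))be_n$ is a Cauchy sequence in $L_p$. Its limit $X$ satisfies $\|X\|_p\le C_p\delta\|h\|_p$ and $Xe_n=X_n$.

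Let $X_0$ be the operator $(F(y)-F(x))b$ on $\operatorname{dom}x$. It is continuous for the graph norm of $x$. Hence, for $\xi\in\operatorname{dom}x$,
$$Xe_n\xi=X_0e_n\xi\to X_0\xi .$$
Since $X$ is closed, $X_0\subset X$. Then $X_0^*$ is a closed affiliated extension of the measurable operator $X^*$, so $X_0^*=X^*$. Thus $X$ is the closure of $X_0$. $\square$

## 3. Applications

**Proof of Corollary 0.5.** Apply Proposition 2.1 with $x=y=D$ and $a=[D,c]$. The estimate for $\phi$ follows from (2.4) and (1.2).

For the sign, put $\nu(r)=\|[\operatorname{sgn}D,c]\,E^{|D|}[r,\infty)\|$. Clearly $\nu(r)\le2\|c\|$, and $r\nu(r)\le2\|[D,c]\|$ by (2.5). Hence
$$\langle r\rangle\,\nu(r)\le2\big(\|c\|^2+\|[D,c]\|^2\big)^{1/2},$$
and (1.2) applies again. The last assertion follows from Definition 0.1. $\square$

We can also describe all the functions which may replace $\phi$. The answer does not depend on $p$.

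**Proposition 3.1.** *Let $0<p<\infty$ and $F:\mathbb R\to\mathbb C$ be Borel. The following are equivalent.*

*(a) There is $C$ such that $\|F(y)-F(x)\|_p\le C\|y-x\|\,\|z\|_p$ for all $\mathcal M,x,y$ with $z\in L_p$.*

*(b) $F$ is bounded and Lipschitz, and $\langle t\rangle F'(t)$ is essentially bounded.*

**Proof.** By Theorem 0.4(i) and the case $\mathcal M=\mathbb C$, (a) is equivalent to the existence of $C'$ with
$$|F(s)-F(t)|\le C'|s-t|/\langle t\rangle,\qquad s,t\in\mathbb R. \tag{3.1}$$
Taking $s=0$, and separately letting $s\to t$, shows that (3.1) implies (b).

Conversely, assume (b). If $|s-t|\le\langle t\rangle/2$, then $\langle r\rangle\ge\langle t\rangle/2$ for $r$ between $s$ and $t$, and (3.1) follows by integrating $F'$. Otherwise $|F(s)-F(t)|\le4\|F\|_\infty|s-t|/\langle t\rangle$. $\square$

**Remark 3.2.** Since (0.2) needs no summability, it can be localised. For any $c\in\mathcal M$ it gives $\pm c^*(\phi(y)-\phi(x))c\le\omega(\delta)\,c^*zc$. Step 3 of the proof of Theorem 0.3(i) then yields
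$$\|c^*(\phi(y)-\phi(x))c\|_p\le\omega(\delta)\|c^*zc\|_p,\qquad0<p\le\infty .$$
This applies to non-unital modules, where $z$ itself need not lie in $L_p$.

## Appendix

Here we prove Theorem 0.4(ii). Let $e_1,\dots,e_n\in\mathcal M$ be orthogonal projections with sum $1$, and put
$$HV=i\sum_{j>k}(e_jVe_k-e_kVe_j).$$
The map $H$ preserves self-adjointness and is a contraction on $L_2$. It satisfies $\tau(Y\,HV)=-\tau(V\,HY)$.

For matrices, Long [L] has shown that the best $L_p$-bound for $H$ is $\cot(\pi/2p)\sim2p/\pi$ when $p\ge2$. For bounded inputs we need a bound which is asymptotically smaller by the factor $\mathrm e$. The first lemma is a determinant argument familiar from the theory of Volterra operators [GK].

**Lemma A.1.** *If $0\le Y\in\mathcal M$ has finite rank and $v=HY$, then $\tau(\log(1+v^2))\le2\tau(Y)$.*

**Proof.** The sum of the range projections of the $e_jY$ has finite trace, commutes with each $e_j$, and supports $Y$. So we may assume that $\tau(1)<\infty$.

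For invertible $b$ put $\ell(b)=\frac12\tau(\log b^*b)$. Along a smooth path of invertible elements,
$$\frac d{dr}\ell(b_r)=\operatorname{Re}\tau(b_r^{-1}b_r').$$
We have $Y+iv=Y_0+Y_1$, where $Y_0=\sum_je_jYe_j$ and $Y_1$ is strictly block triangular. Along $1+Y_0+rY_1$ the derivative of $\ell$ vanishes, by triangularity. Along $1+rY+iv$, $r\ge0$, it is non-negative, because the inverse has positive real part. Hence
$$\tfrac12\tau(\log(1+v^2))=\ell(1+iv)\le\ell(1+Y+iv)=\ell(1+Y_0)\le\tau(Y).\qquad\square$$

**Lemma A.2.** *For each $\alpha>2/\pi$ there is $C_\alpha$ such that, whenever $V=V^*$, $\|V\|\le1$, $\operatorname{rk}V\le N<\infty$ and $2\le p<\infty$,*
$$\|HV\|_p\le A_pN^{1/p},\qquad A_p=\big(1+C_\alpha\,\alpha^p\,\Gamma(p+1)\big)^{1/p}.$$

**Proof.** Let $\lambda>1$, $Y=E^{HV}(\lambda,\infty)$, $t=\tau(Y)$ and $v=HY$. Then $t<\infty$ and $\|v\|_2^2\le t$. Assume $t>0$. By (1.1),
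$$\lambda t\le\tau(Y\,HV)=-\tau(Vv)\le\int_0^N\mu_s(v)\,ds\le(Nt)^{1/2}.$$
In particular $L=N/t>1$.

Put $I(k)=\int_0^N\log(1+k^2\mu_s(v)^2)\,ds$. Since $\pi r=\int_0^\infty\log(1+k^2r^2)\,k^{-2}dk$ for $r\ge0$, we have
$$\pi\lambda t\le\int_0^\infty I(k)\,k^{-2}\,dk .$$
The $L_2$-bound for $v$, Lemma A.1 applied to $kY$, and Jensen's inequality give, respectively,
$$I(k)\le k^2t,\qquad I(k)\le2kt,\qquad I(k)\le N\log(1+k^2).$$
Use these on $(0,1)$, $(1,L^{\pi\alpha/2})$ and $(L^{\pi\alpha/2},\infty)$ in turn. The result is
$$\pi\lambda\le1+\pi\alpha\log L+L\int_{L^{\pi\alpha/2}}^\infty\frac{\log(1+k^2)}{k^2}\,dk .$$
As $\pi\alpha/2>1$, the last term is bounded for $L\ge1$. Solving for $t$, and arguing in the same way for $-V$, we obtain
$$\tau\big(E^{|HV|}(\lambda,\infty)\big)\le C_\alpha N\mathrm e^{-\lambda/\alpha},\qquad\lambda>1 .$$
Integrate this against $p\lambda^{p-1}d\lambda$. The remaining range $\lambda\le1$ contributes at most $\|HV\|_2^2\le N$. $\square$

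**Proof of Theorem 0.4(ii).** Part (i), with $F(t)=|t|$ and $w=1$, gives $Z_p\le1$ for $p\le2$. Positive numbers $x,y$ give $Z_p\ge1$.

*Upper bound.* Let $p>2$, $\varepsilon>0$ and $e=E^x[-\varepsilon,\varepsilon]$. Then $\tau(e)^{1/p}\le\langle\varepsilon\rangle\|z\|_p$. By (2.17), $(|y|-|x|)e$ is the $L_2$-limit of $T_m^{y_k,x_k}(ae)$, where
$$m(s,t)=\frac{|s|-|t|}{s-t}=\int_0^1\operatorname{sgn}(\theta s+(1-\theta)t)\,d\theta,\qquad s\ne t .$$
For all but finitely many $\theta$, the operators $\theta y_k$ and $(\theta-1)x_k$ have disjoint spectra. For such $\theta$, define $H$ on $\mathcal M\otimes M_2(\mathbb C)$ from the spectral projections of $\operatorname{diag}(\theta y_k,(\theta-1)x_k)$, in increasing order. Then
$$\text{the upper right entry of }H\begin{pmatrix}0&ae\\ ea&0\end{pmatrix}\text{ is }\ i\,T^{y_k,x_k}_{\operatorname{sgn}(\theta s+(1-\theta)t)}(ae).$$
Lemma A.2, the triangle inequality and the Fatou property give
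$$\|(|y|-|x|)ze\|_p\le\|(|y|-|x|)e\|_p\le2^{1/p}A_p\langle\varepsilon\rangle\,\delta\|z\|_p .$$

On the complementary subspace,
$$(|y|-|x|)z(1-e)=\operatorname{sgn}(y)\,az(1-e)+(\operatorname{sgn}y-\operatorname{sgn}x)(1-e)\phi(x).$$
By (2.5), for $r\ge0$,
$$\|(\operatorname{sgn}y-\operatorname{sgn}x)(1-e)E^{|x|}[r,\infty)\|\le\frac{2\delta}{\max\{r,\varepsilon\}}\le\frac{2\delta}{\phi(\varepsilon)\langle r\rangle}.$$
Together with (1.2), these estimates yield
$$Z_p\le2^{1/p}A_p\langle\varepsilon\rangle+1+2/\phi(\varepsilon).$$
By Stirling's formula, $A_p/p\to\alpha/\mathrm e$. Letting $\alpha\downarrow2/\pi$ and $\varepsilon\downarrow0$ gives $\limsup Z_p/p\le2/(\pi\mathrm e)$.

*Lower bound.* We use the classical Hilbert matrix example (cf. [Da]). Let
$$h_{jk}=\frac1{\pi(j-k+\frac12)},\qquad1\le j,k\le n .$$
This is a section of the Laurent matrix of the unimodular function $i\mathrm e^{-i\theta/2}$, $0<\theta<2\pi$, so $\|h\|\le1$. For $r>1$ put $\lambda_j=r^{j-n-1/2}$ and $\nu_k=r^{k-n-1}$. In $M_{2n}(\mathbb C)$ let
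$$x=\operatorname{diag}(\lambda_1,\dots,\lambda_n,-\nu_1,\dots,-\nu_n),\qquad y=x+\eta\begin{pmatrix}0&h\\h^*&0\end{pmatrix}.$$
Since $x$ is invertible, the divided difference formula for the derivative of a matrix function applies. As $\eta\downarrow0$, the upper right block of $(|y|-|x|)/\eta$ tends to the matrix with entries
$$h_{jk}\,\frac{\lambda_j-\nu_k}{\lambda_j+\nu_k}.$$
As $r\to\infty$ these entries tend to $|h_{jk}|$, and $z\to1$. Testing on the constant vector gives
$$(2n)^{1/p}Z_p\ge\frac1n\sum_{j,k}|h_{jk}|\ge\frac2\pi\log n-C,$$
with $C$ an absolute constant. Thus $Z_\infty=\infty$. The choice $n=\lfloor\mathrm e^p\rfloor$ gives $\liminf Z_p/p\ge2/(\pi\mathrm e)$. $\square$
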